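\documentclass{llncs}

\usepackage{amsmath}
\usepackage{alltt}
\usepackage[T1]{fontenc}
\usepackage{xspace}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ratio}{\ensuremath{\frac{\Delta-1}{2\Delta-3}}\xspace}
\newcommand{\mingreedy}{\textsc{MinGreedy}\xspace}
\newcommand{\onetwo}{\mbox{\textsc{1-2-MinGreedy}}\xspace}
\newcommand{\karpsipser}{\textsc{KarpSipser}\xspace}
\newcommand{\apv}{\ensuremath{\mathcal{APV}}}
\newcommand{\inlineheading}[1]{\smallskip\textbf{#1}}

\title{\large A Counting Proof of the Approximation Bounds\\ for Minimum Degree Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Besser proved that on graphs of degree at most $\Delta\geq3$ the \mingreedy heuristic finds a matching of at least \ratio times the maximum size, however ties are broken.
We give a short proof of this theorem, including its extension to the more permissive \onetwo algorithm.
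One count of edges replaces the augmenting paths and the charging scheme of the original proof, and it covers all $\Delta\geq3$ at once.

We also shorten the proof that no adaptive priority algorithm in the vertex model has a better guarantee.
\\[.4\baselineskip]
{\bf Keywords:} maximum matching, minimum degree heuristic, double counting, priority algorithm.
\end{abstract}

\section{Introduction}

The \textbf{Maximum Cardinality Matching} problem asks for a largest set of pairwise disjoint edges in a graph $G$.
We write $\nu(G)$ for the size of such a set.
Every maximal matching has at least $\nu(G)/2$ edges, and a greedy heuristic can hope to improve on this by paying attention to degrees.
Throughout, graphs are finite and simple, and the integer $\Delta\geq3$ is an upper bound on their degrees.

\inlineheading{\mingreedy.}
Tinhofer's \mingreedy heuristic \cite{Tin84} matches a node of smallest positive degree with one of its neighbors, deletes both, and repeats.
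With random tie breaking it leaves few nodes of a random cubic graph unmatched, as Frieze, Radcliffe and Suen showed \cite{FRS93}.

For arbitrary tie breaking, Besser and Poloczek \cite{BP17} obtained the guarantee \ratio for $\Delta=3$ and for $\Delta$-regular graphs, and the guarantee $\frac{\Delta-1/2}{2\Delta-2}$ in general.
Besser \cite[Theorems~1 and~2]{Bes14} established \ratio for all graphs of degree at most $\Delta$.
His theorem holds even for \onetwo, which is free to pick any edge when the minimum degree is at least three, see Figure~\ref{fig:algorithm}.
His proof, the only one we know of, splits the union of the computed matching and a maximum matching into components.
It balances their approximation ratios by means of transfers, cancellations of transfers, and two kinds of donations, and it treats $\Delta=3$ and $\Delta\geq4$ separately.

\begin{figure}[t]
\centering
\begin{minipage}{.85\textwidth}
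\footnotesize
\begin{alltt}
start with \(M=\emptyset\) and discard all isolated nodes
while the graph is not empty:
   if the minimum degree is 1 or 2:
      let \(u\) be any node of minimum degree
   else:
      let \(u\) be any node
   let \(v\) be any neighbor of \(u\), and add \(\{u,v\}\) to \(M\)
   delete the edges at \(u\) and \(v\), then remove all isolated nodes
\end{alltt}
\end{minipage}
\caption{Besser's \onetwo. Every run of \mingreedy is a run of this algorithm.}
\label{fig:algorithm}
\end{figure}

\inlineheading{\karpsipser.}
The algorithm of Karp and Sipser \cite{KS81} matches a node of degree one whenever there is one, and may pick any edge otherwise.
Besser and Werth \cite{BW15} used a related charging scheme to show that it guarantees $\frac{\Delta}{2\Delta-2}$ on bipartite graphs.

\inlineheading{Inapproximability.}
Adaptive priority algorithms \cite{BNR02} in the vertex model \cite{DI04}, or \apv-algorithms, formalize deterministic greedy heuristics and include \mingreedy.
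None of them guarantees more than \ratio, see \cite[Theorem~3]{Bes14} and also \cite{BP17}.

\inlineheading{Contributions.}
Our main contribution is a new proof of Besser's guarantee for \onetwo, and hence for \mingreedy (Theorem~\ref{thm:guarantee}).
It takes about a page and uses no outside result.
The same count also yields the bound of Besser and Werth.

In addition we prove the inapproximability bound (Theorem~\ref{thm:hard}).
Here the gadgets and the adversary's main idea are those of \cite{Bes14}.
What we add is a shorter game, with three cases, that deals directly with algorithms knowing the number of nodes.

\inlineheading{Techniques.}
We cut the run into \emph{phases}.
A phase is one step taken at minimum degree at least two, together with the $k\geq0$ degree-one steps that follow it.
Such a phase lowers $\nu$ by at most $2+k$, and we show that it removes at most $3+\Delta k$ nodes.
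Since $2\nu$ is at most the number of nodes, a weighted sum of these two bounds gives the theorem.

Several ingredients have precedents.
The harmlessness of degree-one steps and the counting of nodes that become isolated are basic to \cite{KS81}.
Grouping a free step with the forced steps after it is a familiar device for greedy algorithms on random graphs, see e.g.\ \cite{DW02}, and the donations of \cite{Bes14,BW15} also draw on a subsequent degree-one step.
Linear combinations of per-step counts are used in \cite{HR97,DW10} for the worst case analysis of other greedy heuristics.
The new points are the bound $3+\Delta k$ and the fact that it suffices for the tight ratio.

\inlineheading{Overview.}
Section~\ref{sect:scheme} defines phases and reduces the guarantee to the bound on removed nodes.
Section~\ref{sect:degree} proves that bound.
Section~\ref{sect:hard}, which is independent of both, treats \apv-algorithms.

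\section{The Counting Scheme}
\label{sect:scheme}

\inlineheading{Leaf Steps.}
Fix a run of \onetwo on a graph $G$, with output $M$.
As in Figure~\ref{fig:algorithm}, a node is \emph{removed} from the current graph when it loses its last edge, whether or not it is matched.
We call a step a \emph{leaf step} if the selected node $u$ has degree one.
The following fact is well known.

\begin{lemma}
\label{lem:step}
A step lowers $\nu$ by at most two, and a leaf step lowers it by at most one.
\end{lemma}
\begin{proof}
Every deleted edge contains $u$ or $v$, and in a leaf step every deleted edge contains $v$.
A matching has at most one edge at each node.
\qed
\end{proof}

\inlineheading{Phases.}
A \emph{phase} consists of a step that is not a leaf step and of all leaf steps that follow it, up to the next non-leaf step or the end of the run.
A phase starts with minimum degree at least two, because the algorithm takes a leaf step whenever it can.

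\inlineheading{Bounding the Approximation Ratio.}
We need just one property of phases:
\begin{equation}
\text{a phase with $k$ leaf steps removes at most $3+\Delta k$ nodes.}
\tag{Nodes}\label{eq:nodes}
\end{equation}

\begin{lemma}
\label{lem:sum}
If every phase satisfies \eqref{eq:nodes}, then $|M|\geq\ratio\cdot\nu(G)$.
\end{lemma}
\begin{proof}
The run consists of $c\geq0$ initial leaf steps, which leave a graph $G'$, followed by $a\geq0$ phases with $b$ leaf steps in total.
Thus $|M|=a+b+c$.
The phases reduce $G'$ to the empty graph, so Lemma~\ref{lem:step} and \eqref{eq:nodes} give
\[
\nu(G')\leq 2a+b
\qquad\text{and}\qquad
2\nu(G')\leq|V(G')|\leq 3a+\Delta b\,.
\]
Adding $\Delta-3\geq0$ times the first inequality to the second yields
\[
(\Delta-1)\,\nu(G')\leq(2\Delta-3)(a+b)\,.
\]
By Lemma~\ref{lem:step} we have $\nu(G)\leq\nu(G')+c$.
As $\Delta-1\leq2\Delta-3$, we conclude that $(\Delta-1)\,\nu(G)\leq(2\Delta-3)(a+b+c)$.
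\qed
\end{proof}

\section{Maximum Degree $\Delta\geq3$}
\label{sect:degree}

We can now prove the main theorem.

\begin{theorem}[Besser \cite{Bes14}]
\label{thm:guarantee}
Let $\Delta\geq3$ and let $G$ have degree at most $\Delta$.
Every run of \onetwo on $G$, and in particular every run of \mingreedy, returns a matching with at least $\ratio\cdot\nu(G)$ edges.
\end{theorem}

By Lemma~\ref{lem:sum}, the theorem is a consequence of the next lemma.

\begin{lemma}
\label{lem:nodes}
Every phase satisfies \eqref{eq:nodes}.
\end{lemma}
\begin{proof}
Degrees and neighbors refer to the graph at the start of the phase.
Let the phase pick $\{u_0,v_0\},\dots,\{u_k,v_k\}$ in this order, where the $u_i$ are the selected nodes.
Put $T=\{v_0,\dots,v_k\}$, and let $S$ be the set of all other nodes removed in the phase.
We claim:
\begin{quote}
Every node of $S$ has a neighbor in $T$, and at most two nodes of $S$ have only one.
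\end{quote}
The node $u_0$ has the neighbor $v_0\in T$.
Now let $w\in S\setminus\{u_0\}$.
All edges at $w$ are deleted in the phase.
Every edge deleted in the phase has an end in $T\cup\{u_0\}$, since the $i$-th leaf step deletes only edges at $v_i$.
So all neighbors of $w$, of which there are at least two, lie in $T\cup\{u_0\}$.
Hence $w$ has a neighbor in $T$.
If it has only one, then $w$ has degree two and is adjacent to $u_0$.
In that case the minimum degree is two, so $u_0$ has degree two by the selection rule, and $w$ is the unique neighbor of $u_0$ other than $v_0$.
This proves the claim.

If $k=0$, then $|T|=1$, so the claim gives $|S|\leq2$ and at most three nodes are removed.
If $k\geq1$, we count the edges between $S$ and $T$ from both sides and obtain $2|S|-2\leq\Delta(k+1)$.
Therefore
\[
|S|+|T|\;\leq\;1+\frac{(\Delta+2)(k+1)}{2}
\;=\;3+\Delta k-\frac{(\Delta-2)(k-1)}{2}
\;\leq\;3+\Delta k\,,
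\]
as required.
\qed
\end{proof}

The proof of Theorem~\ref{thm:guarantee} is complete.

\begin{remark}
The guarantee of \cite{BW15} for \karpsipser on bipartite graphs follows in the same way.
Consider a phase, with notation as above.
Suppose that $j$ of the nodes $v_1,\dots,v_k$ lie on one side of the graph, and that $s$ nodes of $S\setminus\{u_0\}$ lie on the other side.
Each of these $s$ nodes has at least two neighbors among the $j$ nodes and the one end of $\{u_0,v_0\}$ on the same side as them.
So $s=0$ if $j=0$, and otherwise
\[
2s\leq\Delta j+\Delta-1\leq2(\Delta-1)j+1\,.
\]
In both cases $s\leq(\Delta-1)j$.
Summing over the two sides, the phase removes at most $2+\Delta k$ nodes.
In the proof of Lemma~\ref{lem:sum} we now add $\Delta-2$ times $\nu(G')\leq2a+b$ to $2\nu(G')\leq2a+\Delta b$, and we obtain the ratio $\frac{\Delta}{2\Delta-2}$.
\end{remark}

\section{Inapproximability Results}
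\label{sect:hard}

We use the model of \cite{Bes14}.
The input has nodes $1,\dots,n$ and is given by adjacency lists $\langle v;N\rangle$, where $N$ lists the neighbors of $v$ in some order.
These lists do not change during the run.
Call a node \emph{live} if it is unmatched and has an unmatched neighbor.
An \emph{\apv-algorithm} is deterministic and knows $n$.
In each step it chooses, based on all it has seen, a total order on all possible adjacency lists.
It receives the first list in this order that belongs to a live node of the input, and it must match this node with an unmatched neighbor of its choice.
The run ends when no node is live.

\begin{theorem}[Besser \cite{Bes14}]
\label{thm:hard}
For all $\Delta\geq3$ and $\varepsilon>0$ and every \apv-algorithm $A$, there is a graph $G$ of degree at most $\Delta$, with $\nu(G)>0$, on which $A$ finds at most $\bigl(\ratio+\varepsilon\bigr)\cdot\nu(G)$ edges.
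\end{theorem}

The three gadgets below come from \cite{Bes14}.
So does the idea of attaching further edges to matched nodes whose lists the algorithm has never seen.

\begin{proof}
An adversary announces a large $n\geq\Delta+6$ and inserts the edges of $G$ while $A$ runs.
A node is \emph{fresh} in a step if it has no edge at the start of that step.
The adversary keeps a set $R$ of at most $\Delta-3$ matched nodes, initially empty.

\inlineheading{The Game.}
As long as at least $\Delta+6$ nodes are fresh, the adversary answers with the first \emph{candidate} in the order chosen by $A$.
There are three types of candidates.
\begin{description}
\item[Type 1:] any list $\langle v;N\rangle$ in which $v$ is fresh and $N$ consists of at least two and at most $\Delta$ other fresh nodes.
\item[Type 2:] any list $\langle v;N\rangle$ in which $v$ is fresh and $N$ consists of two other fresh nodes and one node of $R$.
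\item[Type 3:] the list of any node that is live in the graph built so far.
\end{description}
A list returned as type 1 or 2 keeps its order of neighbors, and all other lists are sorted by node number.

After an answer of type 3 the adversary inserts nothing.
After an answer $\langle v;N\rangle$ of type 1 or 2 it joins $v$ to all of $N$.
The nodes of $R$ are matched, so $A$ matches $v$ with a fresh node $x\in N$.
The adversary then proceeds as follows.

\textbf{Case 1:}
$N$ has at least three fresh nodes, so the list is of type 1.
Join $x$ to all other nodes of $N$.
We call the resulting component a \emph{book}.

\textbf{Case 2:}
$N$ has exactly two fresh nodes $x,y$, and $|R|<\Delta-3$.
Join $x$ to $y$, which closes a triangle, and add $x$ to $R$.

\textbf{Case 3:}
$N$ has exactly two fresh nodes $x,y$, and $R=\{r_1,\dots,r_{\Delta-3}\}$.
Take further fresh nodes $h,z_1,\dots,z_{\Delta-1}$.
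Join $h$ to $y$, join every $z_i$ to $x$ and $h$, and join $z_i$ to $r_i$ for $i\leq\Delta-3$.
Then empty $R$.
We call the resulting component a \emph{block}, see Figure~\ref{fig:block}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,minimum size=5mm,inner sep=0pt},
                    opt/.style={double,double distance=2pt}]
\node (x)  at (0,1)      {$x$};
\node (h)  at (0,-1)     {$h$};
\node (v)  at (2,1)      {$v$};
\node (y)  at (2,-1)     {$y$};
\node (z1) at (-1.5,0)   {$z_1$};
\node (z2) at (-.4,0)    {$z_2$};
\node (z3) at (.7,0)     {$z_3$};
\node (r)  at (-3,0)     {$r_1$};
\node (p)  at (-4.2,.7)  {};
\node (q)  at (-4.2,-.7) {};
\draw (q)--(r) (z1)--(x) (z1)--(h) (z2)--(h) (z3)--(x) (h)--(y);
\draw[opt] (p)--(q) (r)--(z1) (x)--(z2) (h)--(z3) (v)--(y);
\draw[ultra thick] (p)--(r) (v)--(x);
\draw[dashed] (r) to[bend left=50] (v);
\end{tikzpicture}
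\caption{A block for $\Delta=4$. The double edges form a perfect matching. The algorithm picks the thick edges and one edge at $h$. The dashed edge is present if the list of $v$ was of type 2.}
\label{fig:block}
\end{figure}

\smallskip
Every step enlarges the matching of $A$, so eventually fewer than $\Delta+6$ nodes are fresh.
At least three remain, because a step uses at most $\Delta+3$ fresh nodes.
The adversary joins them into a cycle.
This completes $G$, and $A$ finishes its run on $G$.

\inlineheading{Degrees.}
Only fresh nodes and nodes of $R$ ever receive edges.
A node enters $R$ with degree two.
It gains at most one edge in each of at most $\Delta-4$ later occurrences of Case 2, and at most two edges in Case 3.
In Case 3 the nodes $x$ and $h$ have degree $\Delta$, and in Case 1 the nodes $v$ and $x$ have degree $|N|$.
All other degrees are two or three.
Hence all degrees of $G$ lie between $2$ and $\Delta$.

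\inlineheading{Consistency.}
A node enters $R$ only in the role of $x$, in the step in which it gets its first edge.
Consequently, the list of $v$ in Cases 1--3 is final, and so is the list of any node that is unmatched and not fresh.
Each answer is therefore the true list of a node that is live in $G$.
To see that it is the first such list, we fix a step $t$ of the game and check that every node $w$ then live in $G$ has a candidate list.

If $w$ is not fresh, its list is of type 3.
If $w$ and all its neighbors in $G$ are fresh, its list is of type 1.
Otherwise $w$ is fresh and has a neighbor $r$ that is not.
The edge $\{w,r\}$ is inserted in some step $t'\geq t$.
So $r$ belongs to $R$ at the start of step $t'$, and hence also at the start of step $t$, and $w$ is the node $v$ or a node $z_i$ of step $t'$.
Thus $w$ has exactly two other neighbors.
Both are fresh in step $t'$ and therefore in step $t$, so the list of $w$ is of type 2.
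The game is thus the beginning of the actual run of $A$ on $G$.

\inlineheading{The Ratio.}
In a book, $A$ finds one edge, while two are possible.
A block arises from $\Delta-3$ occurrences of Case 2 and one of Case 3.
In these steps $A$ picks $\Delta-2$ edges $\{v,x\}$, and every edge of the block disjoint from them contains $h$.
So $A$ finds at most $\Delta-1$ edges in the block.
On the other hand, the $\Delta-2$ edges $\{v,y\}$, the $\Delta-3$ edges $\{r_i,z_i\}$, and the edges $\{x,z_{\Delta-2}\}$ and $\{h,z_{\Delta-1}\}$ form a matching of size $2\Delta-3$.

Outside books and blocks there are only the final cycle and at most $\Delta-3$ triangles, with at most $(\Delta+5)+3(\Delta-3)<4\Delta$ nodes in total.
Hence $A$ finds at most $\ratio\cdot\nu(G)+2\Delta$ edges.
Every node is covered by a fixed maximum matching or adjacent to a covered node, which gives $n\leq2\Delta\cdot\nu(G)$.
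The ratio is therefore at most $\ratio+4\Delta^2/n$, and it suffices to take $n\geq4\Delta^2/\varepsilon$.
\qed
\end{proof}

\section{Conclusion}

The guarantee \ratio follows from two facts about a phase with $k$ leaf steps: it lowers $\nu$ by at most $2+k$, and it removes at most $3+\Delta k$ nodes.
The count also accounts for the shape of the hard instances.
The proof of Lemma~\ref{lem:nodes} leaves slack unless $k\leq1$.
When \mingreedy picks the edges $\{v,x\}$ of a block built from type-1 lists, it performs $\Delta-3$ phases with $k=0$ and one phase with $k=1$, and each of them meets both bounds with equality.

\inlineheading{Open Questions.}
Besser \cite{Bes14} asks whether random tie breaking lifts the expected ratio of \mingreedy above \ratio.
We leave this open.
Can one show that, in expectation, a constant fraction of the phases misses one of the two bounds?

\end{document}
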